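# Short proofs of the càdlàg and cocycle theorems for time-consistent dynamic risk measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bion-Nadal proved that a normalized, time-consistent convex dynamic risk measure that is continuous from above has càdlàg risk processes, provided some equivalent probability has zero penalty. Her proof uses a conditional dual representation and her cocycle characterization of time consistency. We replace both by two applications of the Fatou property. The argument does not use convexity, and a short supplement removes the zero-penalty hypothesis for non-degenerate risk measures. We also give an independent short proof of the cocycle and supermartingale characterizations, using one separation argument.

## 1. Setting and statements

Let $(\Omega,\mathcal F_\infty,(\mathcal F_t)_{t\ge0},P)$ be a filtered probability space. The filtration is right-continuous, and $\mathcal F_0$ is generated by the null sets of $\mathcal F_\infty$. Stopping times may be infinite. Relations between random variables hold $P$-a.s. unless stated otherwise. The letter $Q$ always denotes a probability with $Q\ll P$. If $Q$ is given on a sub-$\sigma$-field, we extend it by keeping its density.

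For $\sigma$-fields $\mathcal G\subset\mathcal H$, call $\rho:L^\infty(\mathcal H)\to L^\infty(\mathcal G)$ a **risk map** if it is

- monotone: $X\le X'$ implies $\rho(X)\ge\rho(X')$;
- translation invariant: $\rho(X+m)=\rho(X)-m$ for $m\in L^\infty(\mathcal G)$;
- continuous from above: $X_n\downarrow X$ implies $\rho(X_n)\uparrow\rho(X)$.

Convexity and normalization ($\rho(0)=0$) are assumed only where stated. The acceptance sets and the minimal penalty are

$$\mathcal A(Q)=\{X\in L^\infty(\mathcal H):\rho(X)\le0\ \ Q\text{-a.s.}\},\qquad \mathcal A=\mathcal A(P),$$

$$\alpha(Q)=\operatorname*{ess\,sup}_{X\in L^\infty(\mathcal H)}\big(E_Q[-X\mid\mathcal G]-\rho(X)\big)=\operatorname*{ess\,sup}_{Z\in\mathcal A}E_Q[-Z\mid\mathcal G].$$

The essential suprema are taken under $Q$. They agree because $X+\rho(X)\in\mathcal A$ and $\rho\le0$ on $\mathcal A$. The penalty may be infinite, but it is bounded below by $-\rho(0)$.

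A **dynamic risk measure** is a family of risk maps $\rho_{\sigma,\tau}:L^\infty(\mathcal F_\tau)\to L^\infty(\mathcal F_\sigma)$ indexed by stopping times $\sigma\le\tau$. It is **time consistent** if

$$\rho_{\nu,\tau}(X)=\rho_{\nu,\sigma}(-\rho_{\sigma,\tau}(X))\qquad(\nu\le\sigma\le\tau).$$

The two principal results of [3] are contained in the following statements.

**Theorem 1 (càdlàg modification).** *Consider a normalized, time-consistent dynamic risk measure, not necessarily convex. Let $T$ be a stopping time, let $X\in L^\infty(\mathcal F_T)$, and suppose $\alpha_{0,T}(Q)=0$. Then there is a bounded $Q$-supermartingale $Y$, with $Q$-a.s. càdlàg paths, such that*

$$Y_\sigma=\rho_{\sigma\wedge T,T}(X)\quad Q\text{-a.s., for every finite stopping time }\sigma.$$

*If $Q\sim P$, these identities hold $P$-a.s., and all paths can be taken càdlàg.*

Theorem 2.3 of [3] is the convex case with $Q\sim P$. Time consistency is omitted from its printed statement, but is assumed in the abstract and in the lemmas that prove it.

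**Theorem 2 (characterizations of time consistency).** *Let $\mathcal G_1\subset\mathcal G_2\subset\mathcal G_3$. For $i<j$, let $\rho_{ij}:L^\infty(\mathcal G_j)\to L^\infty(\mathcal G_i)$ be convex risk maps, not necessarily normalized. The following are equivalent.*

*(i) $\rho_{13}(X)=\rho_{12}(-\rho_{23}(X))$ for all $X$.*

*(ii) $\mathcal A_{13}(Q)=\mathcal A_{12}(Q)+\mathcal A_{23}$ for all $Q$.*

*(iii) $\alpha_{13}(Q)=\alpha_{12}(Q)+E_Q[\alpha_{23}(Q)\mid\mathcal G_1]$ $Q$-a.s., for all $Q$.*

*(iv) $\rho_{12}(Z)=\rho_{13}(Z+\rho_{23}(0))$ for all $Z\in L^\infty(\mathcal G_2)$. Moreover, for all $X$ and all $Q$ with $E_Q[\alpha_{13}(Q)]<\infty$,*

$$E_Q[\rho_{23}(X)+\alpha_{23}(Q)\mid\mathcal G_1]\le\rho_{13}(X)+\alpha_{13}(Q)\quad Q\text{-a.s.}$$

Taking $(\mathcal G_1,\mathcal G_2,\mathcal G_3)=(\mathcal F_\nu,\mathcal F_\sigma,\mathcal F_\tau)$ gives Theorem 1.6 and Proposition 1.8 of [3].

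The method also gives the following supplement.

**Theorem 3 (no zero-penalty measure).** *Consider a normalized, time-consistent dynamic risk measure, not necessarily convex, and a stopping time $T$. Assume relevance: for every $B\in\mathcal F_T$ with $P(B)>0$ there is $\lambda>0$ with $\rho_{0,T}(-\lambda1_B)>0$. Then for every $X\in L^\infty(\mathcal F_T)$ there is a bounded adapted càdlàg process $Y$ with $Y_\sigma=\rho_{\sigma\wedge T,T}(X)$ for every finite stopping time $\sigma$.*

## 2. Previous work and what is new

**Path regularity.** Delbaen [10] proved the coherent case and Bion-Nadal [3] the convex case. It is easy to see that the risk process is a $Q$-supermartingale. The difficulty is to show that it agrees with its right limits.

In [3] this is done by proving right-continuity of its expectation. That proof uses a conditional dual representation, a sequence of nearly optimal measures, the cocycle identity, and convergence of density processes. Bion-Nadal and Kervarec [5, §6.2] adapt the proof to model uncertainty. The recent treatment by Ferrari, Laeven, Rosazza Gianin and Zullino [12, Appendix B] also passes through right-continuity of the expectation.

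For nonlinear expectations there are proofs without convexity, but under other restrictions. Coquet, Hu, Mémin and Peng [8] assume domination by a $g$-expectation. Bayraktar and Yao [2, §2] assume strict monotonicity and hypotheses that yield a dominated convergence theorem. These assumptions exclude, for example, the worst-case risk measure, which Theorem 1 covers.

**The new step is Lemma 4.** The Fatou property is a one-sided inequality, but it gives both bounds on the right limit. We apply it once to the future risk, and once to the position plus its future risk. This eliminates duality, the cocycle identity, convexity and the analysis of expectations. It also treats all stopping times at once.

The only substantial result quoted in the proof of Theorem 1 is Doob's theorem on one-sided limits of supermartingales. To my knowledge, this argument and Theorem 3 are new. The proof of Theorem 3 adapts Doob's upcrossing argument, which was used for nonlinear expectations in [2].

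**The cocycle theorem.** Earlier versions are due to Bion-Nadal [4], under continuity from below, and to Föllmer and Penner [14], for representations by equivalent measures. The general case is in [3], and Acciaio and Penner [1] give a streamlined account. Both [1] and [3] first establish a conditional dual representation under every $Q\ll P$, and then optimize over directed families of measures. The recent cash-subadditive extension [13] also uses conditional dual representations.

Our proof needs neither step. We compute the penalty of the composed map and observe that a penalty determines its map. Here the contribution is a shorter arrangement of known ideas:

- The decomposition of acceptance sets is from [6, 10], and composition of risk measures is studied in [7].
- Lemma 5(a) is standard [1, 14], as is the closedness argument in Lemma 5(b) [9, 15]. We prove both.
- Feinstein and Rudloff [11] used separation to prove a cocycle theorem for set-valued risk measures.

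Sections 4 and 5 are independent of each other. No result about risk measures is quoted in any proof.

## 3. Two elementary facts

Every risk map has the following well-known properties.

**Locality.** *If $X=X'$ on $B\in\mathcal G$, then $\rho(X)=\rho(X')$ on $B$.*

Indeed, $|X-X'|\le c1_{B^c}$ for some constant $c$. Monotonicity and translation invariance give $|\rho(X)-\rho(X')|\le c1_{B^c}$.

**Fatou property.** *If $(X_n)$ is uniformly bounded, then*

$$\rho(\limsup X_n)\le\liminf\rho(X_n).\tag{F}$$

Indeed, $\sup_{k\ge n}X_k$ decreases to $\limsup X_n$, and $\rho(\sup_{k\ge n}X_k)\le\rho(X_n)$.

## 4. Proof of Theorem 1

For stopping times $\sigma\le T$, write $\rho_\sigma=\rho_{\sigma,T}$ and $V(\sigma)=\rho_\sigma(X)$. Normalization gives $\rho_\sigma(-m)=m$ for $m\in L^\infty(\mathcal F_\sigma)$. In particular, $|V(\sigma)|\le C:=\|X\|_\infty$.

Let $\sigma\le\tau\le T$ and $Z\in L^\infty(\mathcal F_T)$. The positions $Z$ and $-\rho_\tau(Z)$ have the same risk at $\tau$. By time consistency they have the same risk at $\sigma$:

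$$\rho_\sigma(Z)=\rho_\sigma(-\rho_\tau(Z)).\tag{1}$$

Taking $Z=X$ and $Z=X+V(\tau)$ gives

$$\rho_\sigma(-V(\tau))=V(\sigma),\qquad \rho_\sigma(X+V(\tau))=0.\tag{2}$$

**Lemma 4.** *If stopping times $\sigma_n\le T$ decrease to $\sigma$, then*

$$\liminf V(\sigma_n)\le V(\sigma)\le\limsup V(\sigma_n).$$

*Proof.* Call the lower and upper limits $W_*$ and $W^*$. By right-continuity, both are measurable for $\bigcap_n\mathcal F_{\sigma_n}=\mathcal F_\sigma$. By (F) and (2),

$$W_*=\rho_\sigma(-W_*)\le\liminf\rho_\sigma(-V(\sigma_n))=V(\sigma),$$

$$V(\sigma)-W^*=\rho_\sigma(X+W^*)\le\liminf\rho_\sigma(X+V(\sigma_n))=0.\qquad\square$$

For each $t\ge0$, fix an $\mathcal F_t$-measurable version $M_t$ of $V(t\wedge T)$ that is bounded by $C$.

**Step 1: countably valued times.** For stopping times $\sigma,\tau\le T$, we claim that $V(\sigma)=V(\tau)$ on $B=\{\sigma=\tau\}$. Comparing each time with $\sigma\wedge\tau$, we may assume $\sigma\le\tau$. Both $B$ and $1_BV(\tau)$ are $\mathcal F_\sigma$-measurable. By (2) and locality,

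$$V(\sigma)=\rho_\sigma(-V(\tau))=\rho_\sigma(-1_BV(\tau))=V(\tau)\quad\text{on }B.$$

Consequently,

$$M_\tau=V(\tau\wedge T)\quad\text{for every finite, countably valued stopping time }\tau.\tag{3}$$

**Step 2: $M$ is a $Q$-supermartingale.** The hypothesis $\alpha_{0,T}(Q)=0$ gives $E_Q[-Z]\le\rho_0(Z)$ for all $Z\in L^\infty(\mathcal F_T)$. For $\sigma\le\tau\le T$, (2) gives $\rho_\sigma(V(\sigma)-V(\tau))=0$. Hence, by (1),

$$E_Q[V(\tau)-V(\sigma)]\le\rho_0(V(\sigma)-V(\tau))=0.$$

Given $s\le t$ and $B\in\mathcal F_s$, take $\sigma=s\wedge T$ and $\tau=(t1_B+s1_{B^c})\wedge T$. By (3), the inequality reads $E_Q[1_B(M_t-M_s)]\le0$.

**Step 3: right limits.** Doob's theorem [16, Proposition 1.3.14(i)] states that almost every path of a supermartingale has, along the rationals, a right limit at every $t\ge0$ and a left limit at every $t>0$. The right limits of such a path form a càdlàg function. Set

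$$d_n(t)=2^{-n}(\lfloor2^nt\rfloor+1),\qquad Y_t=\limsup_n M_{d_n(t)}.$$

Then $Y$ is bounded and adapted. Outside one $Q$-null set, this upper limit is a limit for every $t$, and $Y$ is càdlàg.

Let $\sigma$ be a finite stopping time. The stopping times $d_n(\sigma)$ decrease to $\sigma$, and (3) gives

$$V(d_n(\sigma)\wedge T)=M_{d_n(\sigma)}\longrightarrow Y_\sigma\quad Q\text{-a.s.}$$

Lemma 4 now gives $Y_\sigma=V(\sigma\wedge T)$ $Q$-a.s. In particular $Y_t=M_t$ $Q$-a.s., so $Y$ is a $Q$-supermartingale. If $Q\sim P$, the exceptional set belongs to $\mathcal F_0$, and we set $Y=0$ there. $\square$

## 5. Proof of Theorem 2

Besides Hahn–Banach separation, we use two textbook facts.

- The essential supremum of an upward directed family of random variables is the limit of an increasing sequence from that family [15, §A.5].
- A convex subset of a dual Banach space is weak\* closed if its intersection with every closed ball about $0$ is weak\* closed (the Krein–Šmulian theorem).

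**Lemma 5.** *Let $\rho:L^\infty(\mathcal H)\to L^\infty(\mathcal G)$ be a convex risk map.*

*(a) For every $\sigma$-field $\mathcal K\subset\mathcal G$,*

$$E_Q[\alpha(Q)\mid\mathcal K]=\operatorname*{ess\,sup}_{Z\in\mathcal A}E_Q[-Z\mid\mathcal K]\quad Q\text{-a.s.}$$

*(b) $X\in\mathcal A$ if and only if $E_Q[-X]\le E_Q[\alpha(Q)]$ for all $Q$.*

*(c) Each of $\mathcal A$ and $\alpha$ determines $\rho$.*

*Proof.* (a) By locality, $1_BZ+1_{B^c}Z'\in\mathcal A$ whenever $Z,Z'\in\mathcal A$ and $B\in\mathcal G$. Hence the family $\{E_Q[-Z\mid\mathcal G]:Z\in\mathcal A\}$ is upward directed, and some sequence in it increases to $\alpha(Q)$. Monotone convergence gives "$\le$", and the tower property gives "$\ge$".

(b) Necessity follows from the definition of $\alpha$. For sufficiency, note that the convex set $\mathcal A\cap\{\|Z\|_\infty\le r\}$ is closed in $L^1$: pass to an a.s. convergent subsequence and apply (F). It is therefore weakly closed in $L^1$, and hence weak\* closed in $L^\infty$. By Krein–Šmulian, $\mathcal A$ is weak\* closed.

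If $X\notin\mathcal A$, separation gives $g\in L^1(\mathcal H)$ with $E_P[gX]<\inf_{Z\in\mathcal A}E_P[gZ]$. Since $\mathcal A$ is nonempty and $\mathcal A+L^\infty_+(\mathcal H)\subset\mathcal A$, we have $g\ne0$ and $g\ge0$. Normalize $g$ to be the density of a probability $Q$. By (a) with trivial $\mathcal K$,

$$E_Q[-X]>\sup_{Z\in\mathcal A}E_Q[-Z]=E_Q[\alpha(Q)].$$

(c) By (b), $\alpha$ determines $\mathcal A$. In turn, $\rho(X)$ is the smallest $m\in L^\infty(\mathcal G)$ with $X+m\in\mathcal A$. $\square$

**Equivalence of (i), (ii) and (iii).** Put $\rho'(X)=\rho_{12}(-\rho_{23}(X))$. The map $-\rho_{23}$ is increasing and concave, and it commutes with decreasing limits and with $\mathcal G_2$-measurable translations. Hence $\rho'$ is a convex risk map. Its acceptance sets are

$$\mathcal A'(Q)=\mathcal A_{12}(Q)+\mathcal A_{23}.\tag{4}$$

For "$\subset$", write $X=-\rho_{23}(X)+(X+\rho_{23}(X))$. For "$\supset$", let $W\in\mathcal A_{12}(Q)$ and $Z\in\mathcal A_{23}$. Then $\rho'(W+Z)=\rho_{12}(W-\rho_{23}(Z))\le\rho_{12}(W)\le0$ $Q$-a.s.

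In particular $\mathcal A'=\mathcal A_{12}+\mathcal A_{23}$. Lemma 5(a) therefore gives, for every $Q$,

$$\begin{aligned}\alpha'(Q)&=\operatorname*{ess\,sup}_{W\in\mathcal A_{12}}E_Q[-W\mid\mathcal G_1]+\operatorname*{ess\,sup}_{Z\in\mathcal A_{23}}E_Q[-Z\mid\mathcal G_1]\\&=\alpha_{12}(Q)+E_Q[\alpha_{23}(Q)\mid\mathcal G_1].\end{aligned}\tag{5}$$

By (4) and (5), conditions (i), (ii) and (iii) say respectively that $\rho_{13}$ and $\rho'$ are equal, have the same acceptance sets, and have the same penalty. These are equivalent by Lemma 5(c).

**(i) implies (iv).** The first identity follows from $-\rho_{23}(Z+\rho_{23}(0))=Z$. By the definition of $\alpha_{12}$ and (i),

$$E_Q[\rho_{23}(X)\mid\mathcal G_1]\le\rho_{12}(-\rho_{23}(X))+\alpha_{12}(Q)=\rho_{13}(X)+\alpha_{12}(Q).$$

Add $E_Q[\alpha_{23}(Q)\mid\mathcal G_1]$ to both sides and use (iii).

**(iv) implies (i).** Suppose $\rho_{23}(X)=\rho_{23}(X')$ and $X\in\mathcal A_{13}$. Whenever $E_Q[\alpha_{13}(Q)]<\infty$,

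$$E_Q[-X']\le E_Q[\rho_{23}(X)+\alpha_{23}(Q)]\le E_Q[\rho_{13}(X)+\alpha_{13}(Q)]\le E_Q[\alpha_{13}(Q)].$$

So $X'\in\mathcal A_{13}$ by Lemma 5(b).

For arbitrary $X$, the position $X'=\rho_{23}(0)-\rho_{23}(X)$ satisfies $\rho_{23}(X')=\rho_{23}(X)$. By symmetry, $X\in\mathcal A_{13}$ if and only if $X'\in\mathcal A_{13}$. The first identity in (iv) gives $\rho_{13}(X')=\rho'(X)$. Thus $\mathcal A_{13}=\mathcal A'$, and (i) follows from Lemma 5(c). $\square$

## 6. Supplements

This section is not needed for Theorems 1 and 2.

### 6.1 Proof of Theorem 3

Keep the notation of Section 4. Identities (1)–(3) and Lemma 4 did not use $Q$. It suffices to show that, for rationals $a<b$, the number $U$ of upcrossings of $[a,b]$ by $M$ along the dyadic rationals is a.s. finite. Then $M$ a.s. has all one-sided limits along the dyadics, and the construction and identification of $Y$ in Step 3 apply under $P$.

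Let $U_n$ count the upcrossings on the grid $2^{-n}\mathbb Z\cap[0,n]$, so that $U_n\uparrow U$. Fix $n$ and put $\tau_0=0$. Let $\sigma_i$ be the first grid time $\ge\tau_{i-1}$ at which $M<a$, and let $\tau_i$ be the first grid time $\ge\sigma_i$ at which $M>b$. If there is no such time, use the value $n$. The increments $\Delta_i=M_{\tau_i}-M_{\sigma_i}$ satisfy

$$\Delta_i\ge b-a\ \ (i\le U_n),\qquad \Delta_{U_n+1}\ge-2C,\qquad \Delta_i=0\ \ (i>U_n+1).$$

Fix $k,m\ge1$. Put $S_j=\sum_{i=k+1}^j\Delta_i$, with $S_k=0$. By (3), $S_{j-1}$ is $\mathcal F_{\sigma_j\wedge T}$-measurable, and (2) gives $\rho_{\sigma_j\wedge T}(-S_j)=S_{j-1}$. By (1), $\rho_0(-S_j)=\rho_0(-S_{j-1})$. Hence $\rho_0(-S_{k+m})=0$.

The bounds on the increments give

$$S_{k+m}\ge G_{n,k}:=m(b-a)1_{\{U_n\ge k+m\}}-2C\,1_{\{k\le U_n<k+m\}},$$

so $\rho_0(-G_{n,k})\le0$. For fixed $m$, the $G_{n,k}$ are uniformly bounded, and

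$$\lim_{k\to\infty}\lim_{n\to\infty}G_{n,k}=m(b-a)1_{\{U=\infty\}}.$$

Applying (F) to each limit gives $\rho_0(-m(b-a)1_{\{U=\infty\}})\le0$ for every $m$. Monotonicity and relevance force $P(U=\infty)=0$. $\square$

### 6.2 Non-degenerate risk measures

Consider a convex, normalized, time-consistent dynamic risk measure, and write $\rho_0=\rho_{0,\infty}$. As in [3], it is **non-degenerate** if $\rho_0(\lambda1_B)=0$ for all $\lambda>0$ implies $P(B)=0$.

Corollary 2.5 of [3] gives càdlàg $Q$-supermartingale versions for such a risk measure, assuming either that a zero-penalty $Q$ exists or that the risk measure is continuous from below. Both cases follow from Theorem 1.

- Any zero-penalty $Q$ is equivalent to $P$. Indeed, $Q(B)=0$ gives $0=E_Q[-\lambda1_B]\le\rho_0(\lambda1_B)\le0$ for all $\lambda>0$.
- Continuity from below provides such a $Q$. By Hahn–Banach there is a linear functional $\ell$ on $L^\infty$ with $\ell(Z)\le\rho_0(-Z)$. This inequality makes $\ell$ positive, with $\ell(1)=1$. If $B_n\downarrow\emptyset$, then $\ell(1_{B_n})\le\rho_0(-1_{B_n})\to0$. So $\ell=E_Q$ for a probability $Q\ll P$ of zero penalty.

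Theorem 3 shows that **neither extra assumption is needed for the existence of càdlàg versions**. If $P(B)>0$, non-degeneracy gives $\lambda>0$ with $\rho_0(\lambda1_B)<0$. Convexity then gives $\rho_0(-\lambda1_B)\ge-\rho_0(\lambda1_B)>0$, which is relevance.

The following example shows that this extension is strict. Let $\Omega=\{1,2,\dots\}$ and $P(\{j\})=2^{-j}$. Let $\mathcal F_t$ be trivial for $t<1$ and the full $\sigma$-field for $t\ge1$. Every stopping time is either a constant less than $1$ or everywhere at least $1$. Put

$$f(Z)=\tfrac12E_P[Z]+\tfrac12\sup_j\big(Z(j)-1/j\big).$$

Define $\rho_{\sigma,\tau}(X)=f(-X)$ if $\sigma<1\le\tau$, and $\rho_{\sigma,\tau}(X)=-X$ otherwise. This family is convex, normalized, time consistent and continuous from above. It is non-degenerate because $f(-\lambda1_B)\le-\lambda P(B)/2$.

A zero-penalty $Q$ would satisfy $E_Q[Z]\le f(Z)$ for all $Z$. Taking $Z=j^{-1}1_{\{j\}}$ gives $Q(\{j\})\le P(\{j\})/2$ for every $j$, which is impossible.

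## References

1. B. Acciaio and I. Penner, *Dynamic risk measures*, in Advanced Mathematical Methods for Finance, Springer, 2011. arXiv:1002.3794.
2. E. Bayraktar and S. Yao, *Optimal stopping for non-linear expectations*. arXiv:0905.3601.
3. J. Bion-Nadal, *Time consistent dynamic risk processes, cadlag modification*. arXiv:math/0607212 (2006). Numbering refers to this version. See also *Time consistent dynamic risk processes*, Stochastic Process. Appl. 119 (2009), 633–654.
4. J. Bion-Nadal, *Dynamic risk measures: time consistency and risk measures from BMO martingales*, Finance Stoch. 12 (2008), 219–244.
5. J. Bion-Nadal and M. Kervarec, *Dynamic risk measuring under model uncertainty: taking advantage of the hidden probability measure*. arXiv:1012.5850.
6. P. Cheridito, F. Delbaen and M. Kupper, *Dynamic monetary risk measures for bounded discrete-time processes*, Electron. J. Probab. 11 (2006), 57–106.
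7. P. Cheridito and M. Kupper, *Composition of time-consistent dynamic monetary risk measures in discrete time*, Int. J. Theor. Appl. Finance 14 (2011), 137–162.
8. F. Coquet, Y. Hu, J. Mémin and S. Peng, *Filtration-consistent nonlinear expectations and related g-expectations*, Probab. Theory Related Fields 123 (2002), 1–27.
9. F. Delbaen, *Coherent risk measures on general probability spaces*, in Advances in Finance and Stochastics, Springer, 2002.
10. F. Delbaen, *The structure of m-stable sets and in particular of the set of risk neutral measures*, in Séminaire de Probabilités XXXIX, Lecture Notes in Math. 1874, Springer, 2006.
11. Z. Feinstein and B. Rudloff, *Multiportfolio time consistency for set-valued convex and coherent risk measures*, Finance Stoch. 19 (2015). arXiv:1212.5563.
12. M. Ferrari, R. J. A. Laeven, E. Rosazza Gianin and M. Zullino, *Characterization of BSDE-induced dynamic risk measures via acceptance sets*. arXiv:2611.35922 (2026).
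13. M. Ferrari, R. J. A. Laeven, E. Rosazza Gianin and M. Zullino, *Time-consistency of cash-subadditive risk measures: the infimal cocycle property*. arXiv:2611.34192 (2026).
14. H. Föllmer and I. Penner, *Convex risk measures and the dynamics of their penalty functions*, Statist. Decisions 24 (2006), 61–96.
15. H. Föllmer and A. Schied, *Stochastic Finance: An Introduction in Discrete Time*, 4th ed., de Gruyter, 2016.
16. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
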